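\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{paragr}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Bounded extensions and third bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every class in the third cohomology of a group obstructs some extension
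problem. Heuer developed a bounded version of this theory, found that its
obstructions all come from finite groups, and asked for a type of
extension whose obstruction can be a non-zero class in $\HH^3_b(G,\R)$. We
answer this question. Our extensions are defined for abstract groups, with
no added structure, and they agree with Heuer's when the kernel is
finitely generated. We construct a single group $U$ with center $\R$ such
that \emph{every} class in $\HH^3_b(G,\R)$, for every countable group $G$,
is the obstruction of an outer action of $G$ on $U$. There is a similar
result for arbitrary groups and normed coefficients, whereas countable
kernels give no non-zero real class. We also identify third bounded
cohomology with the set of bounded crossed extensions modulo butterflies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group cohomology in degrees two and three has a concrete meaning. The
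second group classifies extensions, and the third receives the obstruction
to their existence. For bounded cohomology the first interpretation is in
constant use, through quasimorphisms and the bounded Euler class. This
paper supplies the second one for all classes, and in particular for those
with real coefficients.

\subsection{Preliminary remarks}

An extension $1\to N\to E\to G\to 1$ determines a homomorphism
$\psi\colon G\to\Out(N)$. Any such homomorphism is called an
\emph{abstract kernel}, and we write $\cE(G,N,\psi)$ for the set of
equivalence classes of extensions inducing it. Eilenberg and Mac~Lane
\cite{EM} attached to $\psi$ a class in $\HH^3(G,Z(N))$ and proved three
things. The class vanishes exactly when $\cE(G,N,\psi)$ is non-empty. In
that case $\cE(G,N,\psi)$ is parametrized by $\HH^2(G,Z(N))$. Finally,
every three-dimensional class comes from some kernel.

Heuer \cite{He} studied the extensions having a section
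$\sigma\colon G\to E$ such that
\begin{enumerate}
\item[(i)] the elements $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ form a finite
set, so that $\sigma$ is a quasihomomorphism in the sense of Fujiwara and
Kapovich \cite{FK};
\item[(ii)] conjugation by the elements $\sigma(g)$ gives only finitely
many automorphisms of $N$.
\end{enumerate}
He obtained analogs of the first two statements, with an obstruction in
$\HH^3_b(G,Z(N))$. He also showed that the third one fails: the
obstructions are precisely the classes pulled back from finite groups. All
of them therefore die with real coefficients.

At the end of \cite{He} he asks whether there is another type of
extension, forming a subset of $\cE(G,N,\psi)$, which is empty exactly
when a certain class in $\HH^3_b(G,\R)$ is non-trivial. The question
leaves the definition open. We take it to ask for a modification of (i)
and (ii) that depends only on $(G,N,\psi)$, that is still governed by
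$\HH^2_b$, and whose obstruction takes non-zero real values.

\subsection{The content of the paper}

\subsubsection{Kernels and their obstructions}

Call a subset of a group $N$ \emph{intrinsically bounded} if every length
function on $N$ is bounded on it. This notion comes from the work of
Bergman \cite{Be}, Cornulier \cite{Co} and Rosendal \cite{Ro}. In a
countable group it just means finite. We call an extension \emph{bounded}
if it has a section for which the set in (i) is intrinsically bounded and
the automorphisms in (ii) preserve such sets uniformly. This defines a
subset
\[
\cE_b(G,N,\psi)\subset\cE(G,N,\psi),
\]
which is Heuer's when $N$ is finitely generated.

The obstruction theory is simplest when $N$ is \emph{tight}, a condition
on inner automorphisms that every finitely generated group satisfies. A
kernel is \emph{bounded} if it has a lift to $\Aut(N)$ satisfying the new
condition (ii).

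\begin{theorem*}[\ref{thm:obs}]
A bounded kernel $\psi$ on a tight group $N$ determines a class
$o_b(\psi)\in\HH^3_b(G,Z(N))$, which vanishes if and only if
$\cE_b(G,N,\psi)$ is non-empty. In that case $\cE_b(G,N,\psi)$ is
parametrized by the image of $\HH^2_b(G,Z(N))$ in $\HH^2(G,Z(N))$.
\end{theorem*}

Our main result is that the third statement of Eilenberg and Mac~Lane now
holds as well. For real coefficients it reads as follows.

\begin{theorem*}[\ref{thm:main}]
There is a tight group $U$ with center $\R$ such that:
\begin{enumerate}
\item a subset of the center is intrinsically bounded in $U$ if and only
if it is a bounded set of real numbers;
\item for every countable group $G$, every class in $\HH^3_b(G,\R)$ equals
$o_b(\psi)$ for some bounded kernel $\psi\colon G\to\Out(U)$.
\end{enumerate}
\end{theorem*}

The group is explicit. If $F$ is free of countably infinite rank, with its
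word length, then
\[
U=\ell^\infty(\N,\R\times F)\rtimes\Sym(\N).
\]
The proof has two steps. First, the automorphisms of $\R\times F$ that
Eilenberg and Mac~Lane associate with a cocycle are uniformly Lipschitz
when the cocycle is bounded. This solves the problem relative to a chosen
length function. Second, passing to $U$ makes that length function
intrinsic, while preserving the center, the outer action and the
obstruction. An uncountable group is unavoidable here, by
Proposition~\ref{prop:countable}.

The theorem applies to classes that ordinary cohomology does not see. For
example, the free group of rank two has bounded kernels whose only
extension is split but not bounded.

\subsubsection{Crossed modules}

Mac~Lane and Whitehead \cite{MW} described $\HH^3(G,A)$ by crossed
modules. Equivalences of crossed modules can be expressed by the
butterflies of Noohi \cite{No} and Aldrovandi--Noohi \cite{AN}; see also
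\cite{CMM} for crossed extensions. We obtain the bounded counterpart.

\begin{theorem*}[\ref{thm:crossed}]
Every class in $\HH^3_b(G,A)$ is the characteristic class of a bounded
crossed extension $0\to A\to N\to Q\to G\to1$. Two such extensions have
the same class if and only if they are joined by a bounded butterfly
inducing the identity on $A$ and on $G$.
\end{theorem*}

\subsection{Organization of the paper}

Section~\ref{sec:back} fixes the language of bounded sets and recalls the
classical identities for factor systems. Bounded extensions and their
obstruction are treated in section~\ref{sec:obs}, and the realization
theorem in section~\ref{sec:real}. Section~\ref{sec:crossed} deals with
crossed modules. Section~\ref{sec:R} gives examples with real coefficients
and the vanishing result for countable kernels.

\subsection{Conventions and notations}

Groups are discrete and act on the left. We write $Z(N)$ for the center of
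$N$ and $\Int(n)$ for the automorphism $m\mapsto nmn^{-1}$. Central
elements are written additively when they occur alone, and
multiplicatively inside a non-abelian group. All sections and cochains are
normalized: they are trivial whenever one argument equals~$1$. The action
on $\R$ is always trivial.

\section{Background notions}
\label{sec:back}

\subsection{Bornologies}

\begin{paragr}
A \emph{bornology} on a group $N$ is a family of subsets, called
\emph{bounded}, that contains the singletons and is closed under subsets,
finite unions, products and inverses. A subgroup inherits a bornology by
restriction, and a quotient by taking images.

A \emph{length function} is a map $\ell\colon N\to[0,\infty)$ with
\[
\ell(1)=0,\qquad \ell(n^{-1})=\ell(n),\qquad \ell(nm)\le\ell(n)+\ell(m).
\]
The sets on which $\ell$ is bounded form a bornology. The sets on which
\emph{every} length function is bounded form the \emph{intrinsic}
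bornology of $N$.

The center of a bornological group always carries the bornology inherited
from the whole group. This is usually different from its own intrinsic
bornology.
\end{paragr}

\begin{definition}
Let $N$ be a bornological group. A set $\Phi\subset\Aut(N)$ is
\emph{equibounded} if $\Phi(B)$ and $\Phi^{-1}(B)$ are bounded for every
bounded $B\subset N$. The group $N$ is \emph{tight} if every $Y\subset N$
with $\Int(Y)$ equibounded is contained in $Z(N)B$ for some bounded $B$.
\end{definition}

Products and inverses of equibounded sets are equibounded, and $\Int(B)$
is equibounded when $B$ is bounded. Tightness is the converse of the last
assertion, modulo the center.

\begin{lemma}
\label{lem:fg}
The intrinsically bounded subsets of a countable group $N$ are the finite
ones. If $N$ is finitely generated, the equibounded subsets of $\Aut(N)$
for this bornology are the finite ones, and $N$ is tight.
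\end{lemma}

\begin{proof}
Enumerate $N$ as $n_1,n_2,\dots$ and give $n_i^{\pm1}$ the weight $i$. The
resulting weighted word length has finite balls, which proves the first
assertion. An equibounded set therefore allows only finitely many images
for each generator, which proves the second. Finally, if $\Int(Y)$ is
finite, then $Y$ meets only finitely many cosets of $Z(N)$.
\end{proof}

We need one non-trivial fact about uncountable groups.

\begin{theorem}[\cite{MN,Be}]
\label{thm:bergman}
Every length function on $\Sym(\N)$ is bounded.
\end{theorem}

Indeed, $\Sym(\N)$ is not the union of a countable chain of proper
subgroups \cite{MN}, so some ball generates it. By \cite{Be}, it has
finite diameter with respect to every generating set.

\subsection{Bounded cohomology}

\begin{paragr}
A \emph{bornological $G$-module} is an abelian bornological group $A$ on
which $G$ acts by an equibounded set of automorphisms. The maps $G^n\to A$
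with bounded image form a subcomplex of the inhomogeneous cochain complex.
Its cohomology is $\HH^n_b(G,A)$. For a normed module with isometric
action this is the usual bounded cohomology.

Cofaces and codegeneracies preserve boundedness. The normalization theorem
for cosimplicial abelian groups therefore shows that normalized bounded
cochains compute the same groups.
\end{paragr}

\subsection{Factor systems}

\begin{paragr}
A \emph{factor system} of $G$ in $N$ is a pair of normalized maps
$\varphi\colon G\to\Aut(N)$ and $f\colon G\times G\to N$ such that
\begin{equation}
\label{eq:fs}
\varphi_g\varphi_h=\Int(f(g,h))\,\varphi_{gh}.
\end{equation}
It induces a kernel $G\to\Out(N)$, and hence an action of $G$ on $Z(N)$.
Its \emph{cocycle} $\omega$ is defined by
\begin{equation}
\label{eq:omega}
\varphi_g(f(h,k))\,f(g,hk)=\omega(g,h,k)\,f(g,h)\,f(gh,k).
\end{equation}
\end{paragr}

\begin{paragr}
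The following facts are classical; see \cite{EM} or
\cite[Ch.~IV, \S8]{ML}.
\begin{enumerate}
\item[(F1)] The map $\omega$ is a normalized $3$-cocycle with values in
$Z(N)$.
\item[(F2)] If $c$ is a $2$-cochain with values in $Z(N)$, then
$(\varphi,cf)$ is a factor system with cocycle $\omega+\delta c$.
\item[(F3)] For $u\colon G\to N$, the \emph{twist}
\[
\varphi'_g=\Int(u_g)\varphi_g,\qquad
f'(g,h)=u_g\,\varphi_g(u_h)\,f(g,h)\,u_{gh}^{-1}
\]
is a factor system with the same cocycle $\omega$.
\item[(F4)] If $\omega=0$, the rule
\[
(n,g)(m,h)=(n\,\varphi_g(m)\,f(g,h),\,gh)
\]
makes $N\times G$ an extension of $G$ by $N$, called the \emph{crossed
product}. Conversely, a section $\sigma$ of an extension $E$ gives the
factor system
\[
\varphi_g=\Int(\sigma(g))|_N,\qquad
f(g,h)=\sigma(g)\sigma(h)\sigma(gh)^{-1}.
\]
Its cocycle is zero, and $(n,g)\mapsto n\sigma(g)$ identifies its crossed
product with $E$. Replacing $\sigma(g)$ by $u_g\sigma(g)$ twists this
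factor system by $u$.
\end{enumerate}
\end{paragr}

\begin{paragr}
If $N$ is bornological, we call $(\varphi,f)$ \emph{bounded} when
$\varphi(G)$ is equibounded and $f$ has bounded image. Then $Z(N)$ is a
bornological $G$-module, and $\omega$ is bounded by \eqref{eq:omega}. The
operations (F2) and (F3) preserve bounded factor systems if $c$ and $u$
are bounded.
\end{paragr}

\begin{lemma}
\label{lem:product}
Let $(\varphi,f)$ be a bounded factor system with cocycle zero. The
subsets of the sets $B\times G$, with $B\subset N$ bounded, form a
bornology on the crossed product. It restricts to the given one on $N$.
\end{lemma}

\begin{proof}
Closure under products follows from the rule in (F4). Closure under
inverses follows from
$(n,g)^{-1}=\bigl(f(g^{-1},g)^{-1}\varphi_{g^{-1}}(n)^{-1},\,g^{-1}\bigr)$.
The other conditions are immediate.
\end{proof}

\section{Bounded extensions and their obstruction}
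\label{sec:obs}

Throughout this section $N$ is a bornological group. When $N$ is given as
an abstract group, the intrinsic bornology is understood.

\subsection{General definitions}

\begin{definition}
\label{def:ext}
A section of an extension $1\to N\to E\to G\to1$ is \emph{bounded} if its
factor system is bounded. The extension is \emph{bounded} if it has a
bounded section. The classes of bounded extensions inducing $\psi$ form
the subset $\cE_b(G,N,\psi)$ of $\cE(G,N,\psi)$.
\end{definition}

\begin{definition}
A kernel $\psi\colon G\to\Out(N)$ is \emph{bounded} if it has a
set-theoretic lift $G\to\Aut(N)$ with equibounded image.
\end{definition}

Only a bounded kernel can be induced by a bounded extension.

\begin{paragr}
A \emph{marked} extension is a pair $(E,\sigma)$ with $\sigma$ a bounded
section. Two marked extensions are \emph{equivalent} if there is an
equivalence of extensions $\theta\colon E\to E'$ for which the map
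$g\mapsto\theta(\sigma(g))\sigma'(g)^{-1}$ has bounded image in $N$.
\end{paragr}

\subsection{Remarks on the definition}

\begin{paragr}
By Lemma~\ref{lem:fg}, Definition~\ref{def:ext} reduces to Heuer's
conditions (i) and (ii) when $N$ is a finitely generated abstract group.
\end{paragr}

\begin{paragr}
An extension is bounded if and only if the bornology of $N$ is the
restriction of a bornology on $E$ in which some transversal of $N$ is
bounded. One implication is Lemma~\ref{lem:product}. For the other,
observe that if $T\subset E$ and $B\subset N$ are bounded, then so are
$TTT^{-1}$, $TBT^{-1}$ and $T^{-1}BT$.
\end{paragr}

\begin{paragr}
Heuer mentions the quasimorphisms of Hartnick and Schweitzer \cite{HS} as
a possible replacement for (i). These are the maps that pull real
quasimorphisms back to real quasimorphisms. For the intrinsic bornology, a
bounded section $\sigma$ has this property. Indeed, let $q\colon E\to\R$
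be a quasimorphism of defect $D$. Setting
$\ell(n)=\max(|q(n)|,|q(n^{-1})|)+D$ for $n\neq1$ defines a length
function on $N$. Hence $q$ is bounded on the elements
$\sigma(g)\sigma(h)\sigma(gh)^{-1}$, and $q\circ\sigma$ is a
quasimorphism.
\end{paragr}

\subsection{The obstruction class}

\begin{theorem}
\label{thm:obs}
Let $N$ be tight, with center $Z$, and let $\psi\colon G\to\Out(N)$ be a
bounded kernel.
\begin{enumerate}
\item The kernel $\psi$ is induced by a bounded factor system. The class
$o_b(\psi)\in\HH^3_b(G,Z)$ of its cocycle depends only on $\psi$, and maps
to the Eilenberg--Mac~Lane obstruction in $\HH^3(G,Z)$.
\item The set $\cE_b(G,N,\psi)$ is non-empty if and only if $o_b(\psi)=0$.
\item If $o_b(\psi)=0$, the classes of marked extensions inducing $\psi$
are in bijection with $\HH^2_b(G,Z)$. Forgetting the marking identifies
$\cE_b(G,N,\psi)$ with the image of $\HH^2_b(G,Z)\to\HH^2(G,Z)$.
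\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose an equibounded lift $\varphi$ with $\varphi_1=\id$. The
automorphisms $\varphi_g\varphi_h\varphi_{gh}^{-1}$ are inner and form an
equibounded set. By tightness they can be written as $\Int(f(g,h))$ with
$f$ bounded and normalized.

Let $(\varphi',f')$ be another bounded factor system inducing $\psi$. The
automorphisms $\varphi_g\varphi_g'^{-1}$ are also inner and equibounded,
so $\varphi_g=\Int(u_g)\varphi'_g$ with $u$ bounded. Twisting
$(\varphi',f')$ by $u$ leaves its cocycle unchanged and gives a bounded
factor system $(\varphi,f'')$. By \eqref{eq:fs}, the bounded map
$c=f''f^{-1}$ takes central values. The two cocycles thus differ by
$\delta c$. The image of $[\omega]$ in $\HH^3(G,Z)$ is the
Eilenberg--Mac~Lane class by the definition of the latter.

(2) The factor system of a bounded section is bounded and has cocycle
zero. Conversely, suppose $\omega=-\delta c$ with $c$ bounded. Then
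$(\varphi,cf)$ is bounded with cocycle zero, and $g\mapsto(1,g)$ is a
bounded section of its crossed product.

(3) Fix a bounded factor system $(\varphi,f)$ inducing $\psi$, with
cocycle zero. For a bounded $2$-cocycle $c$, let $E_c$ be the crossed
product of $(\varphi,cf)$, marked by $g\mapsto(1,g)$. The twisting
argument in (1), together with (F2) and (F4), shows that every marked
extension inducing $\psi$ is equivalent to some $E_c$.

An equivalence of extensions $E_c\to E_{c'}$ has the form
$(n,g)\mapsto(nb_g,g)$. Here $b_g$ is central, because $(1,g)$ acts on $N$
by $\varphi_g$ in both groups. Such a map is a homomorphism exactly when
$c=c'+\delta b$. It respects the markings exactly when $b$ is bounded.
Both assertions follow.
\end{proof}

\section{Realization of bounded classes}
\label{sec:real}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
Let $A$ be an abelian group with a length function $\|\cdot\|$, and let
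$\mathfrak m$ be an infinite cardinal. There is a group $U$ with center
$A$ such that, for the intrinsic bornology of $U$:
\begin{enumerate}
\item $U$ is tight, and a subset of $A$ is bounded in $U$ if and only if
$\|\cdot\|$ is bounded on it;
\item for every group $G$ of cardinality at most $\mathfrak m$, every
equibounded action of $G$ on $A$, and every $\alpha\in\HH^3_b(G,A)$, there
is a bounded kernel $\psi\colon G\to\Out(U)$ inducing the given action on
$A$, with $o_b(\psi)=\alpha$.
\end{enumerate}
\end{theorem}

The proof is given in section~\ref{sec:proofmain}, after two
constructions.

\subsection{A factor system with prescribed cocycle}

The formulas \eqref{eq:phi1} below are those of Eilenberg and Mac~Lane
\cite{EM}. We use the fact that they send each free generator to a word of
length at most three, whatever the element of $G$.

\begin{paragr}
Let $A$ be a bornological $G$-module and $\omega$ a normalized bounded
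$3$-cocycle with values in $A$. Let $I$ be a set of infinite cardinality
$\mathfrak m\ge|G|$. Let $F$ be the free group on the symbols
\[
[x,y]\quad(x,y\in G\setminus\{1\}),\qquad t_{i,x}\quad(i\in I,\ x\in G),
\]
and put $[1,x]=[x,1]=1$. The rank of $F$ is $\mathfrak m$. Write $|w|$ for
the word length of $w\in F$.

Set $N=A\times F$, so that $Z(N)=A$. A subset of $N$ is declared bounded
if its projection to $A$ is bounded and its projection to $F$ has bounded
word length. Define endomorphisms $\varphi_g$ of $N$, extending the action
on $A$, by
\begin{align}
\varphi_g[x,y]&=\omega(g,x,y)\,[g,x]\,[gx,y]\,[g,xy]^{-1},
\label{eq:phi1}\\
\varphi_g(t_{i,x})&=[g,x]\,t_{i,gx}\,[g,x]^{-1}.
\label{eq:phi2}
\end{align}
Since $\omega$ is normalized, \eqref{eq:phi1} also holds when $x=1$ or
$y=1$, and $\varphi_1=\id$. Put $f(g,h)=[g,h]$.
\end{paragr}

\begin{proposition}
\label{prop:free}
The bornological group $N$ is tight, and $(\varphi,f)$ is a bounded factor
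system with cocycle $\omega$.
\end{proposition}

\begin{proof}
We check \eqref{eq:fs} on generators. It is clear on $A$. Applying
\eqref{eq:phi1} twice and cancelling gives
\[
\varphi_g\varphi_h[x,y]
=a\,[g,h]\,[gh,x]\,[ghx,y]\,[gh,xy]^{-1}\,[g,h]^{-1},
\]
where
\[
a=g\,\omega(h,x,y)+\omega(g,h,x)+\omega(g,hx,y)-\omega(g,h,xy).
\]
The cocycle identity says that $a=\omega(gh,x,y)$, as required. Next,
$\varphi_g\varphi_h(t_{i,x})$ is the conjugate of $t_{i,ghx}$ by
\[
\varphi_g([h,x])\,[g,hx]=\omega(g,h,x)\,[g,h]\,[gh,x].
\]
As $\omega(g,h,x)$ is central, this is
$\Int([g,h])\varphi_{gh}(t_{i,x})$. Thus \eqref{eq:fs} holds.

In particular $\varphi_g\varphi_{g^{-1}}$ and $\varphi_{g^{-1}}\varphi_g$
are inner automorphisms. So $\varphi_g$ is an automorphism, and
\begin{equation}
\label{eq:inverse}
\varphi_g^{-1}=\Int([g^{-1},g])^{-1}\varphi_{g^{-1}}.
\end{equation}
Comparing \eqref{eq:phi1} with \eqref{eq:omega} shows that the cocycle of
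$(\varphi,f)$ is $\omega$.

The values of $f$ have length at most one. Let $(a,w)\in N$ with
$|w|\le r$. The $F$-component of $\varphi_g(a,w)$ has length at most $3r$.
Its $A$-component is the sum of $ga$ and at most $r$ values of
$\pm\omega$. Hence $\varphi(G)(B)$ is bounded whenever $B$ is. The same
holds for the inverses by \eqref{eq:inverse}.

Finally, suppose $\Int(Y)$ is equibounded, and fix two distinct free
generators $s_1,s_2$. There is a constant $C$ with $|ws_jw^{-1}|\le C$ for
$j=1,2$ and all $(a,w)\in Y$. For at least one $j$, the reduced word $w$
does not end in $s_j^{\pm1}$, and then $|ws_jw^{-1}|=2|w|+1$. So $Y$ is
bounded modulo $A$, and $N$ is tight.
\end{proof}

\subsection{Making a length function intrinsic}

\begin{paragr}
Let $N$ be any group with a length function $\ell$. Denote by
$\ell^\infty(\N,N)$ the group of sequences $u=(u_x)$ in $N$ with
$\sup_x\ell(u_x)<\infty$. Put
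\[
W(N)=\ell^\infty(\N,N)\rtimes\Sym(\N),\qquad
(\tau u\tau^{-1})_x=u_{\tau^{-1}x}.
\]
The formula $L(u\tau)=\sup_x\ell(u_x)$ defines a length function on
$W(N)$. We regard $N$ as the subgroup of constant sequences. It commutes
with $\Sym(\N)$, and $L$ restricts to $\ell$ on it.
\end{paragr}

The next proof packs a sequence of elements into a single one and recovers
them as commutators. This is a device in the tradition of Anderson
\cite{An} and Galvin \cite{Ga}.

\begin{proposition}
\label{prop:W}
Let $N$ be a group with a length function $\ell$.
\begin{enumerate}
\item A subset of $W(N)$ is intrinsically bounded if and only if $L$ is
bounded on it.
\item The center of $W(N)$ is $Z(N)$.
\item If $N$ is tight for the bornology of $\ell$, then $W(N)$ is tight
for its intrinsic bornology.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One implication holds because $L$ is a length function. For the other,
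let $\lambda$ be any length function on $W(N)$. By
Theorem~\ref{thm:bergman}, it is bounded on $\Sym(\N)$ by some constant
$C$. It remains to bound $\lambda$ on
\[
B_r=\{u\in\ell^\infty(\N,N): L(u)\le r\}.
\]
Suppose it is unbounded there. Split $\N$ into two infinite sets. Each
element of $B_r$ is a product of two elements of $B_r$, one supported on
each set. For one of these sets, say $Y$, we can therefore choose
$v_n\in B_r$ supported on $Y$ with $\lambda(v_n)\ge n$, for all $n\in\N$.

Fix a bijection of the index set $\N$ with $\N\times\Z\times Y$. In these
coordinates define $w\in B_r$ by
\[
w_{(n,k,y)}=
\begin{cases}
(v_n)_y & k\ge0,\\
1 & k<0.
\end{cases}
\]
Let $\tau_n$ send $(n,k,y)$ to $(n,k+1,y)$, and fix the points whose first
coordinate is not $n$. The sequence $w\tau_nw^{-1}\tau_n^{-1}$ has the
value $(v_n)_y$ at $(n,0,y)$ and is trivial elsewhere.

Both $Y$ and $\{n\}\times\{0\}\times Y$ have infinite complement in the
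index set. So $y\mapsto(n,0,y)$ extends to a permutation $\rho_n$, and
\[
v_n=\rho_n^{-1}\,w\,\tau_n\,w^{-1}\,\tau_n^{-1}\,\rho_n .
\]
This gives $\lambda(v_n)\le2\lambda(w)+4C$ for every $n$, a contradiction.

(2) A central element has trivial image in $\Sym(\N)$, since that group is
centerless. It commutes with $\Sym(\N)$, so it is a constant sequence. It
commutes with $N$, so its value lies in $Z(N)$. Conversely, $Z(N)$ is
clearly central.

(3) Let $S\subset W(N)$ with $\Int(S)$ equibounded. Since $\Sym(\N)$ is
bounded, we may replace each $u\tau\in S$ by $u$, and so assume that
$S\subset\ell^\infty(\N,N)$. Fix an index $x_0$.

By conjugating constant sequences we see that $\{\Int(u_{x_0}):u\in S\}$
is equibounded on $N$. Tightness of $N$ gives elements $z_u\in Z(N)$ such
that $\ell(z_u^{-1}u_{x_0})$ is bounded independently of $u$.

Now let $\tau$ be the transposition of $x$ and $x_0$. The $x$-th
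coordinate of the sequence part of $u\tau u^{-1}$ is $u_xu_{x_0}^{-1}$.
The set $\Int(S)(\Sym(\N))$ is bounded, so $\ell(u_xu_{x_0}^{-1})$ is
bounded independently of $u$ and $x$. It follows that $L(z_u^{-1}u)$ is
bounded independently of $u\in S$. By (1) and (2), this proves tightness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

Let $F$ be free on a basis of cardinality $\mathfrak m$. Give
$N=A\times F$ the length function $\ell(a,w)=\|a\|+|w|$, and put $U=W(N)$.
This group does not depend on $G$. By Propositions~\ref{prop:free}
and~\ref{prop:W}, it has center $A$ and satisfies (1).

Let $G$ and $\alpha$ be as in (2), and represent $\alpha$ by a normalized
bounded cocycle $\omega$. After relabelling the basis of $F$,
Proposition~\ref{prop:free} provides a bounded factor system $(\varphi,f)$
in $N$ with cocycle $\omega$. Extend $\varphi_g$ to $U$ by
\[
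\widehat\varphi_g(u\tau)=(\varphi_g(u_x))_x\,\tau .
\]
Since $\varphi(G)$ is equibounded on $N$, these are automorphisms of $U$,
and they are equibounded for the bornology of $L$. That bornology is the
intrinsic one by Proposition~\ref{prop:W}.

The coordinatewise extension of $\Int(n)$ is conjugation by the constant
sequence $n$. Hence $(\widehat\varphi,f)$ satisfies \eqref{eq:fs} in $U$,
and it is a bounded factor system there. Equation \eqref{eq:omega} takes
place inside $N$, so the cocycle is still $\omega$. The induced kernel
$\psi\colon G\to\Out(U)$ acts on $A$ in the given way, and
$o_b(\psi)=\alpha$ by Theorem~\ref{thm:obs}(1). \qed

\section{Crossed modules and butterflies}
\label{sec:crossed}

Many kernels share the same obstruction. Crossed modules allow us to say
exactly when this happens. In this section $A$ is any bornological
$G$-module, and every subset of $G$ is declared bounded.

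\subsection{Bounded crossed extensions}

\begin{paragr}
A homomorphism of bornological groups is \emph{admissible} if it sends
bounded sets to bounded sets, and every bounded subset of its image is the
image of a bounded set. A \emph{crossed module} is a homomorphism
$\partial\colon N\to Q$ together with an action of $Q$ on $N$ such that
\[
\partial(q\cdot n)=q\,\partial(n)\,q^{-1},\qquad
\partial(n)\cdot m=nmn^{-1}.
\]
\end{paragr}

\begin{definition}
A \emph{bounded crossed extension} of $G$ by $A$ is an exact sequence of
bornological groups and admissible homomorphisms
\[
0\longrightarrow A\longrightarrow N\xrightarrow{\ \partial\ }Q
\longrightarrow G\longrightarrow1,
\]
in which $\partial$ is a crossed module inducing the given action on $A$,
and every bounded subset of $Q$ acts equiboundedly on $N$.
\end{definition}

\begin{paragr}
\label{par:class}
By admissibility we can choose a section $s\colon G\to Q$ with bounded
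image, and then a bounded map $f\colon G\times G\to N$ with
\[
\partial f(g,h)=s(g)s(h)s(gh)^{-1}.
\]
Let $\varphi_g$ be the action of $s(g)$. Then $(\varphi,f)$ is a bounded
factor system. Applying $\partial$ to \eqref{eq:omega} shows that its
cocycle takes values in $A$, where it is bounded because $A\to N$ is
admissible.

Any other choice of $s$ has the form $\partial(u_g)s(g)$ with $u$ bounded,
and this corresponds to a twist. For fixed $s$, any other choice of $f$ is
$cf$ with $c$ a bounded cochain in $A$. By (F2) and (F3) we obtain a
well-defined \emph{characteristic class} in $\HH^3_b(G,A)$.
\end{paragr}

\subsection{Bounded butterflies}

The underlying diagram in the next definition is a reversible butterfly in
the sense of \cite{No} and \cite[\S4.1]{AN}, written for left actions.

\begin{definition}
A \emph{bounded butterfly} between two bounded crossed extensions
$[N\to Q]$ and $[N'\to Q']$ of $G$ by $A$ is a commutative diagram of
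bornological groups
\[
\xymatrix@R-0.8pc{
N\ar[dd]_{\partial}\ar[dr]^{\kappa} & & N'\ar[dl]_{\iota}\ar[dd]^{\partial'}\\
 & E\ar[dl]_{\pi}\ar[dr]^{\jmath} & \\
Q & & Q'
}
\]
whose diagonals are short exact sequences of admissible homomorphisms, and
in which
\[
e\,\kappa(n)\,e^{-1}=\kappa(\pi(e)\cdot n),\qquad
e\,\iota(n')\,e^{-1}=\iota(\jmath(e)\cdot n').
\]
It \emph{induces the identity on $A$ and on $G$} if $\kappa(a)\iota(a)=1$
for all $a\in A$ and the two resulting maps $E\to G$ agree.
\end{definition}

Taking $e=\iota(n')$ in the first identity shows that the images of
$\kappa$ and $\iota$ commute.

\begin{theorem}
\label{thm:crossed}
Every element of $\HH^3_b(G,A)$ is the characteristic class of a bounded
crossed extension. Two bounded crossed extensions have the same class if
and only if there is a bounded butterfly between them inducing the
identity on $A$ and on $G$.
\end{theorem}

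\subsection{Proof of Theorem~\ref{thm:crossed}}

\begin{paragr}[Existence]
Let $(\varphi,f)$ be a bounded factor system in a group $N$ with center
$A$. It descends to a bounded factor system in $N/A$ with cocycle zero.
Let $Q$ be the crossed product of the latter, with the bornology of
Lemma~\ref{lem:product}. Put
\[
\partial(n)=(nA,1),\qquad (nA,g)\cdot m=n\,\varphi_g(m)\,n^{-1}.
\]
The second formula is an action by \eqref{eq:fs}, and the crossed module
identities follow directly. The maps in $0\to A\to N\to Q\to G\to1$ are
admissible by the definition of the bornologies. A bounded subset of $Q$
acts through $\Int(B)\varphi(G)$ for some bounded $B$, hence
equiboundedly.

Using $s(g)=(1,g)$ and $f$ in \ref{par:class}, we find that the
characteristic class is the class of the cocycle of $(\varphi,f)$. By
Proposition~\ref{prop:free}, every class occurs.
\end{paragr}

\begin{paragr}[A butterfly preserves the class]
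Suppose we are given a butterfly as in the theorem, and choose $s$ and $f$
for $[N\to Q]$. Since $\pi$ is admissible, $s$ lifts to a normalized map
$g\mapsto e_g\in E$ with bounded image. Then $s'(g)=\jmath(e_g)$ is a
section of $Q'\to G$ with bounded image.

Put $d(g,h)=e_ge_he_{gh}^{-1}$. The bounded map $\kappa(f)^{-1}d$ takes
values in $\ker\pi$. Hence $d=\kappa(f)\iota(f')$ for a bounded map
$f'\colon G\times G\to N'$. Applying $\jmath$ shows that
$\partial'f'(g,h)=s'(g)s'(h)s'(gh)^{-1}$.

Let $\omega$ and $\omega'$ be the cocycles obtained from $(s,f)$ and
$(s',f')$. Associativity in $E$ gives
\[
e_g\,d(h,k)\,e_g^{-1}\,d(g,hk)=d(g,h)\,d(gh,k).
\]
Since the images of $\kappa$ and $\iota$ commute, this reads
$\kappa(\omega)\iota(\omega')=1$. We also have
$\kappa(\omega)\iota(\omega)=1$, and $\iota$ is injective. Therefore
$\omega=\omega'$.
\end{paragr}

\begin{paragr}[Equal classes give a butterfly]
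Choose $(s,f)$ and $(s',f')$ as in \ref{par:class}. After multiplying $f'$
by a bounded cochain in $A$, we may assume that they have the same cocycle
$\omega$. Let
\[
C=(N\times N')/\{(a,a):a\in A\},
\]
with the quotient of the product bornology. The pairs
$(\varphi_g,\varphi'_g)$ and $(f,f')$ define a bounded factor system in
$C$. Its cocycle is the image of $(\omega,\omega)$, which is trivial. Let
$E$ be its crossed product, with the bornology of Lemma~\ref{lem:product}.

Let $\kappa$ and $\iota$ come from the two factors of $N\times N'$, and
set
\[
\pi(n,n',g)=\partial(n)s(g),\qquad \jmath(n,n',g)=\partial'(n')s'(g).
\]
These maps are well defined. They are homomorphisms because
\[
\partial(n)s(g)\,\partial(m)s(h)
=\partial\bigl(n\,\varphi_g(m)\,f(g,h)\bigr)s(gh),
\]
and likewise with primes. Conjugation by $(n,n',g)$ acts on $\kappa(N)$ by
$\Int(n)\varphi_g$, which is the action of $\pi(n,n',g)$. The map $\pi$ is
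onto, and its kernel consists of the elements with $g=1$ and $n\in A$.
This is the image of the injective map $\iota$.

Both $\pi$ and $\iota$ preserve bounded sets. A bounded subset of $Q$ lies
in $\partial(B)s(G)$ with $B$ bounded, since $\partial$ is admissible. So
$\pi$ is admissible. Suppose $(1,n')$ and $(b,b')$ have the same image in
$C$, with $b$ and $b'$ in given bounded sets. Then $b$ lies in a bounded
subset of $A$, and $n'=b^{-1}b'$ lies in a bounded subset of $N'$. So
$\iota$ is admissible.

The other diagonal is handled symmetrically. By construction
$\kappa(a)\iota(a)=1$, and the two maps $E\to G$ agree. \qed
\end{paragr}

\section{Real coefficients}
\label{sec:R}

Let $U=W(\R\times F)$, with $F$ free of countably infinite rank. This is
the group of Theorem~\ref{thm:main} for $A=\R$ and $\mathfrak m=\aleph_0$.
It has the cardinality of the continuum.

\subsection{Non-trivial obstructions}

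Theorems~\ref{thm:obs} and~\ref{thm:main} give the following criterion.

\begin{corollary}
A countable group $G$ has $\HH^3_b(G,\R)=0$ if and only if every bounded
kernel $G\to\Out(U)$ acting trivially on the center is induced by a
bounded extension.
\end{corollary}

\begin{paragr}
Let $G$ be a countable group of orientation-preserving isometries of
hyperbolic $3$-space, and fix a point $p$. The signed volume of the
geodesic tetrahedron with vertices $p$, $gp$, $ghp$, $ghkp$ is a
normalized bounded cocycle. Substituting it in \eqref{eq:phi1} gives an
explicit outer action of $G$ on $U$ whose obstruction is the bounded
volume class.
\end{paragr}

Soma \cite{So} used volume classes to show that $\HH^3_b(G,\R)$ is
infinite-dimensional when $G$ is free of rank two. Frigerio, Pozzetti and
Sisto \cite{FPS} showed that the kernel of $\HH^3_b(G,\R)\to\HH^3(G,\R)$
is infinite-dimensional for every acylindrically hyperbolic group. We may
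realize any non-zero class in this kernel, which yields the next
statement.

\begin{corollary}
Every countable acylindrically hyperbolic group $G$ has a bounded kernel
$\psi\colon G\to\Out(U)$ with
\[
\cE(G,U,\psi)\neq\emptyset\qquad\text{and}\qquad
\cE_b(G,U,\psi)=\emptyset .
\]
\end{corollary}

If $G$ is free, $\cE(G,U,\psi)$ consists of a single split extension.

\subsection{Countable kernels}

We finish by showing that $U$ cannot be replaced by a countable group. The
argument reduces to a finitely generated subgroup, where it becomes
Heuer's observation that the obstruction comes from a finite quotient.

\begin{proposition}
\label{prop:countable}
Let $N$ be a countable group with its intrinsic bornology, and let
$\omega$ be the cocycle of a bounded factor system of $G$ in $N$. For
every $G$-invariant homomorphism $\chi\colon Z(N)\to\R$, the class of
$\chi\circ\omega$ in $\HH^3_b(G,\R)$ is zero.
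\end{proposition}

\begin{proof}
Let $(\varphi,f)$ be the factor system. By Lemma~\ref{lem:fg}, the set
\[
S=\{\varphi_g(f(h,k)):g,h,k\in G\}
\]
is finite. The subgroup $\Delta$ that it generates contains the values of
$f$ and of $\omega$. By \eqref{eq:fs}, it is preserved by every
$\varphi_g$, and hence also by
$\varphi_g^{-1}=\Int(f(g^{-1},g))^{-1}\varphi_{g^{-1}}$. Thus
$(\varphi|_\Delta,f)$ is a factor system in $\Delta$. Since $\Delta$ is
finitely generated, only finitely many automorphisms $\varphi_g|_\Delta$
occur. The kernel $G_0$ of $G\to\Out(\Delta)$ therefore has finite index.

Choose $u\colon G_0\to\Delta$ with finite image such that
$\Int(u_g)\varphi_g$ is the identity on $\Delta$. Twisting by $u$ gives a
factor system $(\id,f')$ of $G_0$ in $\Delta$. The map $f'$ has finite
image, and this image lies in $Z(\Delta)$ by \eqref{eq:fs}. By (F3) we
have $\omega|_{G_0}=\delta f'$.

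As $\R$ is divisible, the restriction of $\chi$ to $Z(N)\cap\Delta$
extends to a homomorphism $\widetilde\chi\colon Z(\Delta)\to\R$. Then
$\chi\circ\omega|_{G_0}$ is the coboundary of the bounded cochain
$\widetilde\chi\circ f'$. Restriction to a subgroup of finite index is
injective on real bounded cohomology \cite[\S8.6]{Mo}, so the class
vanishes on $G$.
\end{proof}

\end{document}
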